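# Certifying Fermi–Dirac Equilibrium from Sub-Poissonian Density Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that density fluctuations can certify that a trapped Fermi gas has the Fermi–Dirac phase-space distribution, with no prior assumption of equilibrium, stationarity, or independent state occupation. An exact operator identity ties the density noise, averaged over directions in phase space, to the occupation of phase-space cells. It yields a confidence bound on the mean-square distance from equilibrium that holds for correlated many-body states and any known detection efficiency. For a large gas, precision $\epsilon$ at confidence $1-\delta$ takes $O(\epsilon^{-1}\ln\delta^{-1})$ images, independent of the particle number $N$, and this scaling is optimal. Tests based on mean profiles need at least of order $N^{2/3}/\ln^2N$ imaging settings in three dimensions. The results are theoretical.

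---

Fermi gases of polar molecules have been brought to degeneracy by association and by evaporation [1–3], and now reach about one quarter of the Fermi temperature [4,5]. Equilibrium cannot be taken for granted in these gases. Chemical loss and imperfect stimulated Raman adiabatic passage (STIRAP) create holes, while Pauli blocking slows the collisions that would refill them.

Tobias *et al.* [6] addressed this question in KRb by extending fluctuation thermometry [7,8] to molecules. They inferred equilibrium from the agreement of two temperatures, one fitted to the mean profile and one to the number variance. The latest KRb experiment makes the same comparison [5]. Such agreement is a consistency check. The variance formula assumes independently occupied states, and a disturbance along the line of sight changes neither temperature. More general fluctuation thermometers assume global or local equilibrium [9,10]. The related extraction of phase-space density from pair correlations in nuclear collisions assumes independent emission [11].

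Rigorous certification methods mostly target the full many-body state. They need polynomially many copies in the system size [12,13], or a pure target and joint measurements on several copies [14]. Testing whether a mixed state is Gaussian takes exponentially many copies [15]. Correlation matrices can be reconstructed from random quenches [16], at a cost that grows with system size for nonlocal correlations. Proposed phase-space microscopes [17] would sample the distribution directly, but must record position and momentum jointly.

In this Letter, we turn the comparison of Ref. [6] into a test with a proven error probability, using only density profiles. The starting point is the exchange self-duality that Haldane found for the structure factor in a Landau level [18]. Applied to the phase space of a trapped gas, it shows that a departure from equilibrium appears as a *deficit* of noise. An upper bound on the departure then requires only a lower bound on a nonnegative quantity, which few samples can supply. To our knowledge, this is the first such certificate from density images whose cost is independent of particle number.

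We consider identical fermions in one internal state and $d\le3$ dimensions. In oscillator units with $\hbar=1$, the trap Hamiltonian is $h=\sum_a\omega_a(q_a^2+p_a^2)/2$. We write $\hat z=(q,p)$ and $\int_z=\int d^{2d}z/(2\pi)^d$, and likewise $\int_\xi$. A phase-space cell is described by the Gaussian one-particle state $\tau_z$ centered at $z$, with variance $s/2$ in each quadrature and $s\ge1$. The cell spans about $s^d$ quantum states. Its occupation is the operator

$$\hat f(z)=\sum_j\tau_z^{(j)},\qquad 0\le\hat f(z)\le1. \tag{1}$$

The reference is the grand-canonical ideal gas, with one-body density matrix $\gamma=(1+\zeta^{-1}e^{\beta h})^{-1}$ and mean number $N=\operatorname{tr}\gamma$. Its mean cell occupation is $F(z)=\operatorname{tr}\gamma\tau_z$. The fugacity $\zeta$ and inverse temperature $\beta$ are fixed before the test, for example by a separate fit. For any many-body state, we define the distance from equilibrium as

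$$\Delta=\frac1N\int_z\Big\langle\big[\hat f(z)-F(z)\big]^2\Big\rangle . \tag{2}$$

This is a kernel distance in the sense of Ref. [19]. It includes both the bias and the shot-to-shot variance of every cell. Equilibrium itself has $\Delta=\Delta_0\le s^{-d}$, set by counting noise. Small $\Delta$ forces every coarse-grained one-body observable close to its thermal value, which is the notion of macroscopic thermal equilibrium [20].

Let $\rho_\xi=\sum_je^{i\xi\cdot\hat z_j}$ be a Fourier component of the phase-space density. Let $\hat Q$ be the average of $\rho_\xi^\dagger\rho_\xi$ over Gaussian $\xi$ with variance $s$ per component. Antisymmetry alone gives

$$\hat Q=\int_z\hat f(z)\big[1-\hat f(z)\big]+s^{-d}\hat N, \tag{3}$$

where $\hat N$ is the number operator. The binomial law used in Refs. [6–8] is therefore an operator identity once the noise is averaged over directions. It requires neither Wick's theorem nor the local density approximation. Inserting it into Eq. (2) gives

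$$N\Delta=(1+s^{-d})\langle\hat N\rangle-2\int_zF\langle\hat f\rangle+\int_zF^2-\langle\hat Q\rangle . \tag{4}$$

The first three terms are fixed by mean profiles. The last is the noise power, and it enters with a minus sign. For bosons that sign is reversed and the argument below fails.

Each shot of the test uses a fresh, uniformly random unit vector $u\in\mathbb R^{2d}$. Harmonic evolution and expansion map the quadrature $u\cdot\hat z$ onto a spatial axis, as in homodyne tomography [21]. The image gives its values $x_1,\dots,x_n$ for the detected molecules. We make three assumptions:

- The readout is a calibrated linear map of phase space, with interactions off.
- Each molecule is detected independently with known probability $\eta$. This includes the STIRAP used for imaging.
- A shot contains at most $2N$ molecules. Any other fixed multiple would serve.

From each image we form

$$A_0=\frac n\eta,\qquad A_1=\frac1\eta\sum_jb_u(x_j),\qquad A_2=\frac1{\eta^2}\sum_{i\ne j}W(x_i-x_j),$$

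$$Z=\Delta_0+\frac1N\left(s^{-d}A_0'-2A_1'-A_2'\right). \tag{5}$$

A prime denotes subtraction of the equilibrium mean at the same $u$. The functions $b_u$ and $W$ are given in Eq. (S4). The statistic $Z$ has mean $\Delta$ in every state. It never exceeds $K_0/2$, where $K_0$ is an explicit constant depending only on $\zeta$, $\eta$, and the trap frequency ratios. For any $K\ge K_0$, the $M$ shots are combined with a one-sided bound of the type used in Ref. [22]:

$$U=K-\delta^{1/M}\prod_{i=1}^M(K-Z_i)^{1/M}. \tag{6}$$

The Supplementary Materials prove the following four statements. Limits $N\to\infty$ are taken at fixed $\zeta$, $s$, $\eta$, and frequency ratios.

**(i) Validity.** For every $N$ and $M$ and every state, $\Delta\le U$ with probability at least $1-\delta$. If the state drifts between shots, this holds for the shot average of $\Delta$.

**(ii) Tightness.** Let $\delta\le1/e$ and $M=\lceil2K\epsilon^{-1}\ln(1/\delta)\rceil$. An equilibrium gas gives $U\le\Delta_0+\epsilon$, except with probability at most $16v/(K\epsilon)+M(e/4)^N$. Here $v=O(N^{-1/(2d)})$ is the variance of $Z$.

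**(iii) Optimality.** Suppose a test accepts equilibrium with probability at least $1/2$, and accepts each state with $\Delta>\Delta_0+\epsilon$ with probability at most $\delta$. For small $\epsilon$ and large $N$, it needs at least a constant times $\epsilon^{-1}\ln(1/2\delta)$ copies. This holds even for joint measurements on all copies.

**(iv) Need for fluctuations.** Consider an isotropic trap with $d=2$ or $3$, and sufficiently large $s$ and small $\epsilon$. A test of the same kind that uses only mean images needs at least of order $(N^{1/d}/\ln N)^{d-1}$ settings. This holds even if their Fourier components are known to any fixed inverse power of $N$.

The imaging resolution required is of order $s^{-1/2}$ oscillator lengths before magnification, again independent of $N$. The distance $\Delta$ also quantifies the effect of molecule formation. An equilibrium gas thinned by STIRAP of efficiency $p$ has mean occupation $pF$, so $\Delta\le(1-p)^2+s^{-d}$. For the 85% efficiency of Ref. [6], the first term is about 0.02.

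The result has definite limits. We report no measurement, and images taken at a single setting, as in Ref. [6], do not suffice for the test. The certificate concerns the coarse-grained distribution and does not establish the full Gibbs state. Additive camera noise is not treated. The constants are not optimized and call for far more than the 50–60 images of Ref. [6]. In an isotropic two-dimensional trap at $T/T_F\approx0.25$ with $\eta=1$, one may take $K=92$. Then $\epsilon=\delta=0.05$ gives $M\approx10^4$, and our bound on $v$ is too loose to guarantee success with that $K$ at present molecule numbers. Statement (i) is unaffected by these constants.

We have shown that Pauli suppression of density noise measures the distance of a fermionic state from the Fermi–Dirac distribution, and that it does so with optimal scaling in the number of images. Equations (3) and (4) hold for any reference $F$, so the approach could also be applied to the deformed Fermi surfaces of dipolar gases [4].

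---

# Supplementary Materials

## Phase-Space Cells

Let $D(\xi)=e^{i\xi\cdot\hat z}$ and $\chi(\xi)=\operatorname{tr}\gamma D(\xi)$. The function $\chi$ is real and even, with $|\chi|\le N$. The cell state is

$$\tau_z=\int_\xi e^{-s\xi^2/4}e^{-i\xi\cdot z}D(\xi).$$

For $s\ge1$ this is a displaced thermal state. Hence $\hat f(z)$ is a convex combination of fermionic occupation numbers and lies between 0 and 1. Integration over $z$ and Parseval's theorem give

$$\int_z\hat f=\hat N,\qquad \int_z\hat f^2=\int_\xi e^{-s\xi^2/2}\rho_\xi^\dagger\rho_\xi,\qquad \int_zF\hat f=\int_\xi e^{-s\xi^2/2}\chi\,\rho_\xi. \tag{S1}$$

In equilibrium, $\rho_\xi$ has variance $\operatorname{tr}[\gamma D(-\xi)(1-\gamma)D(\xi)]\le N$. Since $\int_\xi e^{-s\xi^2/2}=s^{-d}$, we obtain $\Delta_0\le s^{-d}$.

For any real $\varphi$, the Cauchy–Schwarz inequality gives

$$\Big\langle\Big[\int_z\varphi\,(\hat f-F)\Big]^2\Big\rangle\le N\Delta\int_z\varphi^2 .$$

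Take $|\varphi|\le1$, supported in a region of phase-space volume $VN$. The corresponding observable per particle then has root-mean-square deviation at most $\sqrt{V\Delta}$ from its thermal value.

We will use the following inequalities, with $Z_1=\operatorname{tr}e^{-\beta h}$ and $\bar\omega$ the geometric mean frequency:

$$\frac{\zeta e^{-\beta h}}{1+\zeta}\le\gamma\le\zeta e^{-\beta h},\qquad N\le\zeta Z_1\le(1+\zeta)N,\qquad \beta\bar\omega\le(\zeta/N)^{1/d}. \tag{S2}$$

The last follows from $Z_1\le(\beta\bar\omega)^{-d}$.

## Exchange Identity

Define the two-particle operator

$$G_s=\int\frac{d^{2d}\xi}{(2\pi s)^d}\,e^{-\xi^2/2s}\,D(\xi)\otimes D(-\xi).$$

It factorizes over the $d$ axes. On one axis, with $\xi=(\xi_1,\xi_2)$,

$$\langle x|D(\xi)|x'\rangle=e^{i\xi_1(x+x')/2}\,\delta(x+\xi_2-x').$$

Performing both integrals gives

$$\langle x,y|G_s|x',y'\rangle=\frac{\delta(x+y-x'-y')}{\sqrt{2\pi s}}\exp\left[-\frac{(x-x')^2}{2s}-\frac{s(x-y')^2}{2}\right].$$

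Exchanging $x'$ and $y'$ yields $s^{-1}$ times the kernel of $G_{1/s}$. With $P$ the particle exchange operator, we have in $d$ dimensions

$$G_sP=s^{-d}G_{1/s}. \tag{S3}$$

This is a Gaussian-weighted form of Haldane's duality [18]. Translation invariance is not needed.

By the definition of $\hat Q$ and by Eq. (S1),

$$\hat Q=\hat N+\sum_{i\ne j}G_s^{(ij)},\qquad \int_z\hat f^2=s^{-d}\hat N+s^{-d}\sum_{i\ne j}G_{1/s}^{(ij)}.$$

On fermionic states $P=-1$ for every pair, so Eq. (S3) makes the two pair sums cancel. Thus $\hat Q+\int_z\hat f^2=(1+s^{-d})\hat N$, which is Eq. (3).

## Single-Shot Estimator

The measured quadrature can be written as

$$u\cdot\hat z=\sum_a|u_a|\,(q_a\cos\theta_a+p_a\sin\theta_a),$$

where $u_a$ is the part of $u$ belonging to axis $a$. Holds with independently switched trap frequencies set the angles $\theta_a$. After expansion with magnifications $\ell_a$, one takes the density profile along the spatial direction with components $|u_a|/\ell_a$. A fixed camera suffices for $d=2$. For $d=3$, the camera or the cloud must rotate about one axis.

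Let $c_d=2^{1-d}/(d-1)!$, so that $\int_\xi=c_d\,\mathbb E_u\int_0^\infty k^{2d-1}dk$ with $\xi=ku$. Define

$$w(k)=c_ds^{-d}k^{2d-1}e^{-k^2/2s},\qquad W(x)=\int_0^\infty w(k)\cos kx\,dk,$$

$$b_u(x)=c_d\int_0^\infty k^{2d-1}e^{-sk^2/2}\chi(ku)\cos kx\,dk. \tag{S4}$$

The weight $w$ is the probability density of $|\xi|$ in the definition of $\hat Q$. Independent detection multiplies one-particle sums by $\eta$ and pair sums by $\eta^2$. Averaging over $u$ and using Eq. (S1),

$$\mathbb EA_0=\langle\hat N\rangle,\qquad \mathbb EA_1=\int_zF\langle\hat f\rangle,\qquad \mathbb EA_2=\langle\hat Q-\hat N\rangle .$$

Subtracting the equilibrium version of Eq. (4) from Eq. (4) then gives $\mathbb EZ=\Delta$.

To bound $Z$, set

$$B=\sup_u\,c_d\int_0^\infty k^{2d-1}|\chi(ku)|\,dk .$$

Then $|b_u|\le B$ and $\int w|\chi|\,dk\le B$. The equilibrium means at fixed $u$ obey

$$\langle A_0\rangle=N,\qquad \langle A_1\rangle=c_d\int_0^\infty k^{2d-1}e^{-sk^2/2}\chi^2\,dk\le NB,$$

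$$\langle A_2\rangle=\int_0^\infty w\,\big\{\chi^2-\operatorname{tr}[\gamma D(ku)\gamma D(-ku)]\big\}\,dk\le NB .$$

The step that uses the sign in Eq. (4) is the positivity of the noise power. With $\rho(k)=\sum_je^{ikx_j}$,

$$Y\equiv\int_0^\infty w\,|\rho(k)|^2dk=n+\eta^2A_2\ge0 .$$

Hence $-A_2\le n/\eta^2$. Using $n\le2N$ and $\Delta_0\le s^{-d}$,

$$Z\le\frac{2}{\eta s^d}+\frac2{\eta^2}+\frac{4B}\eta+3B\le\frac{K_0}2,\qquad K_0=\frac{8+14B}{\eta^2}. \tag{S5}$$

It remains to bound $B$ independently of $N$. For $0<c\le1/2$ and $\sigma=c+it$, Mellin inversion gives

$$\frac y{1+y}=\frac12\int_{-\infty}^\infty\frac{y^\sigma\,dt}{\sin\pi\sigma}.$$

Put $y=\zeta e^{-\beta h}$ and use the oscillator characteristic function. With $\lambda_a=\sigma\beta\omega_a/2$,

$$\chi(\xi)=\frac12\int\frac{\zeta^\sigma\,dt}{\sin\pi\sigma}\prod_a\frac{\exp(-|\xi_a|^2\coth\lambda_a/4)}{2\sinh\lambda_a}. \tag{S6}$$

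We have $|\sin\pi\sigma|\ge2c\cosh\pi t$. For $\lambda=\lambda'+i\lambda''$ with $\lambda''/\lambda'=t/c$, we also have $|\sinh\lambda|\ge\lambda'$ and

$$\operatorname{Re}\coth\lambda=\frac{\coth\lambda'}{1+\sin^2\lambda''/\sinh^2\lambda'}\ge\frac1{\lambda'(1+t^2/c^2)} .$$

The radial integral is $c_d\int_0^\infty k^{2d-1}e^{-k^2/A}dk=(A/2)^d$. Using $1+t^2/c^2\le(1+4t^2)/4c^2$, we find

$$B\le\frac{I_d\,\zeta^c}{2(2c)^{2d+1}}\left(\frac{\omega_{\max}}{\bar\omega}\right)^d,\qquad I_d=\int\frac{(1+4t^2)^d}{\cosh\pi t}\,dt. \tag{S7}$$

Here $I_d=2,8,80$ for $d=1,2,3$. The choice $c=1/\ln\zeta$ shows that $B$ grows at most polynomially in $\ln\zeta$ at low temperature.

In an isotropic trap, the radial integral of the modulus of the product in Eq. (S6) equals

$$\left(\frac{|\sinh\lambda|}{\sinh\lambda'\cosh\lambda'}\right)^d\le(1+t^2/c^2)^{d/2}.$$

For $d=2$ and $c=1/2$ this gives $B\le\sqrt\zeta$. At $\zeta=36$, which corresponds to $T/T_F\approx0.25$, we get $K_0\le92/\eta^2$.

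## Confidence Bound

Let $\Delta_i$ be the distance of the state prepared in shot $i$. This state may depend on earlier outcomes, but not on the current $u$. Each ratio $(K-Z_i)/(K-\Delta_i)$ is positive and has conditional mean 1, so their product has mean 1. By Markov's inequality, with probability at least $1-\delta$,

$$\delta\prod_i(K-Z_i)\le\prod_i(K-\Delta_i)\le(K-\bar\Delta)^M .$$

A bar denotes the average over shots, and the last step is the arithmetic–geometric mean inequality. Rearranging gives $\bar\Delta\le U$, which proves (i).

Next take independent shots of one state with $\operatorname{Var}Z=v$, and let $L=\ln(1/\delta)\ge1$. When no shot exceeds $2N$ molecules, Eq. (S5) gives

$$y_i\equiv\frac{Z_i-\Delta}{K-\Delta}\le\frac12 .$$

On this range $\ln(1-y)\ge-y-y^2$. Together with $e^{-x}\ge1-x$, this yields

$$K-U\ge(K-\Delta)\left(1-L/M-\bar y-\overline{y^2}\right).$$

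Since $K/2\le K-\Delta\le K$,

$$U-\Delta\le\frac{KL}M+(\bar Z-\Delta)+\frac2K\,\overline{(Z-\Delta)^2}. \tag{S8}$$

For $M\ge2KL/\epsilon$, the first term is at most $\epsilon/2$. Each of the other two exceeds $\epsilon/4$ with probability at most $8v/(K\epsilon)$, by the Chebyshev and Markov inequalities respectively.

In the grand-canonical state, $\hat N$ is a sum of independent Bernoulli variables. The Chernoff bound gives $\Pr(\hat N>2N)\le(e/4)^N$. This proves (ii), given the bound on $v$ derived next.

## Equilibrium Variance

Fix $u$ and let $X=u\cdot\hat z$ and $\Gamma=\eta\gamma$. The detected positions have the determinantal generating function [23]

$$\mathbb E\,e^{\sum_j\varphi(x_j)}=\det\left[1+\Gamma\left(e^{\varphi(X)}-1\right)\right].$$

Expanding its logarithm gives two bounds. First,

$$\operatorname{Var}\sum_j\varphi(x_j)\le\operatorname{tr}\Gamma|\varphi(X)|^2. \tag{S9}$$

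Second, a fourth joint cumulant is a sum of traces over ordered partitions of four functions into $r$ blocks, with coefficients $\pm1/r$. There are $1,14,36,24$ such partitions for $r=1,\dots,4$. For functions bounded by 1, each trace is at most $N$ in modulus. The cumulant is therefore at most $26N$ in modulus.

Write $\rho(k)=\eta\chi(ku)+\rho'(k)$ and $R=\int_0^\infty w|\rho'|^2dk$. Up to a constant,

$$NZ=\sum_j\varphi(x_j)-\frac R{\eta^2},$$

$$\varphi(x)=\frac{1}{\eta s^d}+\frac1{\eta^2}-\frac2\eta b_u(x)-\frac2\eta\int_0^\infty w\chi\cos kx\,dk .$$

Since $|\varphi|\le(2+4B)/\eta^2$, Eq. (S9) bounds the variance of the first term by $N(2+4B)^2/\eta^4$.

For $R$, extend the weight to the whole line as $\tilde w(k)=w(|k|)/2$. Regard $C(k,k')=\mathbb E\,\rho'(k)\rho'(k')^*$ as a positive operator on $L^2(\tilde w)$. The expansion of fourth moments in cumulants gives

$$\operatorname{Var}R\le2\operatorname{tr}C^2+26N\le2\|C\|\operatorname{tr}C+26N .$$

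Equation (S9) gives $\operatorname{tr}C\le N$. Let $\nu$ be the maximum of the mean density of the $x_j$. For any $g\in L^2(\tilde w)$, Eq. (S9) and Plancherel's theorem give

$$\mathbb E\left|\int\tilde w\,g\,\rho'\,dk\right|^2\le2\pi\nu\int\tilde w^2|g|^2dk .$$

For $d\le3$ we have $w\le s^{-1/2}$, so $\|C\|\le\pi\nu/\sqrt s$.

In the state $e^{-\beta h}/Z_1$, the quadrature $X$ is Gaussian with variance at least $1/\beta\omega_{\max}$. Equation (S2) then gives $\nu\le(1+\zeta)N\sqrt{\beta\omega_{\max}/2\pi}$.

The equilibrium mean of $Z$ equals $\Delta_0$ at every $u$, so the random direction adds no variance. Collecting terms,

$$v\le\frac2{\eta^4}\left[\frac{(2+4B)^2+26}N+(1+\zeta)\sqrt{\frac{2\pi\beta\omega_{\max}}s}\,\right]. \tag{S10}$$

By Eqs. (S2) and (S7), this is $O(N^{-1/(2d)})$.

## Finite Resolution Effects

Suppose only $n$ and the components $\rho(k)$ with $k\le k_c$ are available. Cut the integrals for $Y$ and $b_u$ at $k_c$, leaving the subtracted equilibrium means unchanged.

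Cutting $Y$ can only raise $Z$. Cutting $b_u$ changes $Z$ by at most $e_c=(4B/\eta)e^{-sk_c^2/2}$, and we add this constant to $Z$. The new statistic is at least $Z$ in every shot. It is at most $K_0/2+e_c$, because Eq. (S5) used only $Y\ge0$ and $|b_u|\le B$. Statement (i) therefore holds for $K\ge K_0+2e_c$.

In equilibrium $\mathbb E|\rho(k)|^2\le\eta N+\eta^2\chi^2$, so the mean of the statistic rises by at most

$$\eta^{-1}\int_{k_c}^\infty w\,dk+Be^{-k_c^2/2s}+2e_c .$$

This is small once $k_c$ is a sufficiently large multiple of $\sqrt s$, independent of $N$.

## Minimum Number of Shots

We use a mixture argument familiar from state verification [24]. Let $f_0=N^{-1}\int_zF^2$, $a_0=\zeta/(1+\zeta)^2$, and $\vartheta_a=\beta\omega_a/2$. Equation (S2) and a Gaussian integral give

$$f_0\ge a_0\prod_a\frac1{2(s\sinh\vartheta_a+\cosh\vartheta_a)}\longrightarrow2^{-d}a_0\quad(N\to\infty).$$

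Displacing the equilibrium state in phase space leaves the variance part of $\Delta$ unchanged, while the bias part tends to $2f_0$. A sufficiently displaced copy therefore has $\Delta\ge\Delta_0+f_0$.

Mix this copy into the equilibrium state with weight $\lambda=2\epsilon/f_0\le1/2$. Since $\Delta$ is linear in the state, the mixture has $\Delta\ge\Delta_0+2\epsilon$. With probability $(1-\lambda)^M$, all $M$ copies are equilibrium states. Any test thus accepts the mixture with probability at least $(1-\lambda)^M/2$. Requiring this to be at most $\delta$, and using $-\ln(1-\lambda)\le2\lambda$, gives

$$M\ge\frac{f_0}{4\epsilon}\ln\frac1{2\delta}. \tag{S11}$$

Truncating both states to $\hat N\le2N$ changes $\Delta$ by an exponentially small amount, which the margin between $\epsilon$ and $2\epsilon$ absorbs. This proves (iii).

## Limits of Mean-Profile Fitting

Take an isotropic trap with $\vartheta=\beta\omega/2$, and modulate the distribution at a phase-space wavevector $\kappa$:

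$$\gamma_\kappa=\gamma+a_0\,e^{-\beta h/2}\cos(\kappa\cdot\hat z)\,e^{-\beta h/2}.$$

Because $a_0e^{-\beta h}\le\gamma(1-\gamma)$, we have $0\le\gamma_\kappa\le1$. Thus $\gamma_\kappa$ is the one-body density matrix of a Gaussian fermionic state.

For a thermal oscillator, the equal-time quadrature variance is $\frac12\coth\vartheta$. The correlation of a quadrature with itself at imaginary time $\beta/2$ is $1/(2\sinh\vartheta)$. With $\kappa'=\kappa/\cosh\vartheta$, the change in the characteristic function is therefore

$$\chi_\kappa(\xi)-\chi(\xi)=\frac{a_0Z_1}2\,e^{-\kappa^2\tanh\vartheta/4}\sum_\pm e^{-|\xi\pm\kappa'|^2\coth\vartheta/4}. \tag{S12}$$

Choose $|\kappa'|=s^{-1/2}$. The mean number is then $N+o(1)$, so the cap $2N$ is again exceeded with exponentially small probability. Keeping only the bias part of $\Delta$ and dropping the positive cross term,

$$\Delta\ge\frac1N\int_\xi e^{-s\xi^2/2}(\chi_\kappa-\chi)^2\ge\frac{a_0^2Z_1^2}{2N}\,\frac{e^{-1/2-\kappa^2\tanh\vartheta/2}}{(s+\coth\vartheta)^d}.$$

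As $N\to\infty$, we have $\vartheta\to0$ and $Z_1(s+\coth\vartheta)^{-d}\to2^{-d}$. Also $Z_1/N\ge1/\zeta$. Hence

$$\liminf_{N\to\infty}\Delta\ge\Delta_*=\frac{a_0^2}{2^{d+1}\sqrt e\,\zeta},$$

which is independent of $s$. Whenever $s^{-d}+\epsilon<\Delta_*$, a valid test must reject all of these states for large $N$.

A mean image determines the characteristic function only on a two-dimensional plane through the origin of $\mathbb R^{2d}$. Fix any exponent $\alpha>0$ and set $r^2=4(\alpha+1)\vartheta\ln N$. If $\kappa'$ lies at distance at least $r$ from the plane, Eq. (S12) and $a_0Z_1\le N$ give $|\chi_\kappa-\chi|\le N^{-\alpha}$ on the whole plane. The image is then indistinguishable from equilibrium at that precision.

For a uniformly random direction of $\kappa'$, the squared distance to a given plane, multiplied by $s$, has the distribution $\mathrm{Beta}(d-1,1)$. The distance is thus below $r$ with probability $(sr^2)^{d-1}$.

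Run any test on exact equilibrium data and record its $J$ settings, which may be adaptive or random. Except with probability $J(sr^2)^{d-1}$, the same data are valid for the modulated state to precision $N^{-\alpha}$, and the test gives the same verdict. Accepting equilibrium with probability at least $1/2$, and each modulated state with probability at most $\delta<1/2$, therefore requires

$$J\ge\left(\tfrac12-\delta\right)\left[2(\alpha+1)\,s\,\beta\omega\ln N\right]^{1-d}. \tag{S13}$$

Since $\beta\omega\le(\zeta/N)^{1/d}$, this proves (iv).
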